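\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pois}{\operatorname{Pois}}

\title{A short proof of optimal reconstruction in general sparse block models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chin and Sly showed that, at large signal to noise ratio, local belief propagation started from a rough partition recovers an optimal fraction of the labels in a sparse stochastic block model with any number of possibly asymmetric communities. Most of their proof goes into showing that noise on the leaves of a broadcast process is asymptotically harmless. We prove this in under two pages by following the Hellinger affinities between pairs of root labels. On a Poisson tree these obey an exact recursion, and a single concavity inequality makes the recursion contract. We also give a complete proof of the passage from the tree to the graph. The argument needs no lower bound on the transition probabilities and no upper bound on the second eigenvalue.
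\end{abstract}

\maketitle

\section{Introduction}

In the stochastic block model \cite{HLL83}, each vertex has a hidden label, and the chance of an edge depends on the labels of its endpoints. When the average degree is bounded, only part of the labelling can be recovered. Decelle, Krzakala, Moore and Zdeborov\'a \cite{DKMZ11} predicted that efficient algorithms beat random guessing above the Kesten--Stigum threshold \cite{KS66}. This was confirmed in \cite{M14,MNS18,BLM15,AS18}, and the converse for two symmetric communities was proved in \cite{MNS15}.

The best achievable accuracy was first determined by Mossel, Neeman and Sly \cite{MNS16}, for two symmetric communities far above the threshold. They improve a rough partition by running belief propagation in a ball around each vertex. This is optimal because, in the broadcast process that approximates the ball, noisy labels on distant leaves say as much about the root as exact ones. Chin and Sly extended the result to $q$ symmetric communities \cite{CS20} and then to asymmetric models \cite{CS21}.

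For symmetric models there are now better proofs on the tree. Abbe, Cornacchia, Gu and Polyanskiy \cite{ACGP21} treated $q=2$ by viewing the noisy observation as a degradation of the exact one and contracting the difference of their Hellinger affinities. Gu and Polyanskiy \cite{GP23} carried this method to all $q$ through a theory of symmetric channels. Yu and Polyanskiy \cite{YP22} reached the threshold for $q=2$, and their theorem is an input to the recent robust algorithm of \cite{HHMRS26}. For asymmetric models, the only proof we know is that of \cite{CS21}.

\subsection{Our Contribution}
We give a short proof of the main theorem of \cite{CS21}, under fewer hypotheses. The full statement is Theorem~\ref{thm:main}. For a fixed transition matrix it reads as follows.

\begin{theorem}\label{thm:intro}
Let $P$ be a stochastic matrix with distinct rows, reversible with respect to a positive distribution $\pi$. For all sufficiently large $d$, a polynomial time algorithm recovers an asymptotically optimal fraction of the labels in the block model with edge probabilities $dP_{ij}/(n\pi_j)$.
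\end{theorem}

The proof in \cite{CS21} combines weighted majority estimates, concentration bounds for the products in the belief propagation recursion, bounds on its derivatives, and two Taylor expansions. Our argument on the tree uses none of these. It follows the method of \cite{ACGP21,GP23}. In particular, the potential $\Phi$ below, its strong concavity, and the idea of comparing Hessians before and after an edge all appear in \cite{GP23} for the Potts channel. Our observation is that symmetry is unnecessary if one keeps a separate affinity for each pair of labels. For an arbitrary $P$, the Hessian comparison then reduces to a bound on the $2\times2$ minors of $P$. The same affinities also provide the a priori accuracy estimate.

The passage to the graph follows the plan of \cite{MNS15,MNS16,CS21}, including the use of high degree vertices for calibration. We prove it in full. The only outside result we use is the initial clustering algorithm of Abbe and Sandon \cite{AS15}, which is also the black box of \cite{CS21}.

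\subsection{Main Definitions}
Fix $q\ge2$, a distribution $\pi$ on $[q]$ with $\pi_*=\min_i\pi_i>0$, and a symmetric nonnegative $q\times q$ matrix $W$. Put $D_\pi=\operatorname{diag}(\pi)$ and $Q=W/n$. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

\begin{definition}[Block Model]
The vertices $v\in[n]$ receive independent labels $\sigma_v\sim\pi$. Given the labels, each pair $uv$ is independently an edge of $G$ with probability $Q_{\sigma_u\sigma_v}$. The accuracy of an estimate $\hat\sigma$ is
\[ \acc(\hat\sigma)=\max_{\alpha\in S_q}\frac1n\,\#\{v:\alpha(\hat\sigma_v)=\sigma_v\}. \]
\end{definition}

Under Condition~\ref{cond:deg} below, $P=WD_\pi/d$ is stochastic and reversible with respect to $\pi$. Let $\xi_1=\mathbf 1,\xi_2,\dots,\xi_q$ be an orthonormal eigenbasis of $P$ in $L^2(\pi)$, with eigenvalues $\lambda_1=1,\lambda_2,\dots,\lambda_q$. Put $\lambda=\max_{\ell\ge2}|\lambda_\ell|$.

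\begin{definition}[Broadcast Process]
Take an ordered Galton--Watson tree with $\Pois(d)$ offspring and root $\rho$. The root has label $\sigma_\rho\sim\pi$, and the children of a vertex labelled $i$ draw their labels independently from the row $P_i$. Given a stochastic \emph{noise matrix} $\Delta$, each vertex $u$ independently draws a noisy label $\tau_u$ from the row $\Delta_{\sigma_u}$. The \emph{exact observation} $\omega_m$ consists of the tree up to depth $m$ and the labels $\sigma$ at depth $m$. The \emph{noisy observation} $\tilde\omega_m$ has $\tau$ in place of $\sigma$.
\end{definition}

\begin{definition}[Posteriors and Affinities]
Let $\mu_i^{(m)}$ be the law of $\omega_m$ given $\sigma_\rho=i$, and define
\[ X^{(m)}(i)=\PP(\sigma_\rho=i\mid\omega_m),\qquad E_m=\E\max_iX^{(m)}(i),\qquad b^{(m)}_{ij}=\sum_\omega\sqrt{\mu^{(m)}_i(\omega)\mu^{(m)}_j(\omega)}. \]
A tilde marks the corresponding quantities for $\tilde\omega_m$.
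\end{definition}

Since $\omega_{m+1}$ can be simulated from $\omega_m$, the success probabilities $E_m$ decrease to a limit $E_\infty$.

\begin{definition}[Good Levels]
A stochastic $q\times q$ matrix is \emph{dominant} if, after some permutation of its columns, all diagonal entries are at least $3/4$. Level $m$ is \emph{good} if there is a function $f$ with $\PP(f(\tilde\omega_m)=i\mid\sigma_\rho=i)\ge3/4$ for every $i$.
\end{definition}

In particular, level $0$ is good when $\Delta$ is dominant.

\subsection{Conditions}
The first two conditions are taken from \cite{CS21}. They say that degrees carry no information and that any two communities behave differently.

\begin{condition}\label{cond:deg}
The sum $d=\sum_jW_{ij}\pi_j$ is positive and does not depend on $i$.
\end{condition}

\begin{condition}\label{cond:rows}
For some $\delta>0$ and all $i\ne j$, we have $\|P_i-P_j\|_1\ge s:=\delta q\lambda$.
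\end{condition}

The third supplies the rough partition. It follows from the conditions for Sphere Comparison assumed in \cite{CS21}; see Section~\ref{sec:bb}.

\begin{condition}\label{cond:bb}
For some $\varepsilon<\pi_*/4$, there is a polynomial time algorithm, the \emph{black box}, whose accuracy is a.a.s.\ at least $1-\varepsilon$.
\end{condition}

Put $\theta=\lambda/\pi_*$. Our signal to noise requirement is
\begin{equation}\label{eq:snr}
\lambda^2d>1\qquad\text{and}\qquad 4q^2\theta^2d\,e^{-ds^2/32}\le1.
\end{equation}
As $\theta^2d=\lambda^2d/\pi_*^2$ and $ds^2=\delta^2q^2\lambda^2d$, there is a constant $C_1=C_1(\pi,q,\delta)$ such that \eqref{eq:snr} holds whenever $\lambda^2d>C_1$. From now on we assume Conditions~\ref{cond:deg} and~\ref{cond:rows} and \eqref{eq:snr}.

\subsection{Main Results}
The proof has three steps.

\subsubsection*{Step 1: Propagation of Accuracy}
A modest amount of information at one level forces small affinities at the next (Section~\ref{sec:acc}).

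\begin{proposition}\label{prop:good}
If level $m$ is good, then $\tilde b^{(m+1)}_{ij}\le e^{-ds^2/32}$ for all $i\neq j$, and level $m+1$ is good.
\end{proposition}

\subsubsection*{Step 2: Contraction}
Once the noisy affinities are small, they converge to the exact ones (Sections~\ref{sec:pot} and~\ref{sec:contr}).

\begin{proposition}\label{prop:contr}
If level $m_0$ is good, then for all $m\ge m_0$,
\[ (E_m-\tilde E_m)^2\le\E\|X^{(m)}-\tilde X^{(m)}\|_2^2\le2q^2\,2^{m_0-m}. \]
In particular, $\tilde E_m\to E_\infty$ uniformly over dominant $\Delta$.
\end{proposition}

\subsubsection*{Step 3: From the Tree to the Graph}
A ball in $G$, with black box labels on its boundary, looks like a noisy broadcast process (Section~\ref{sec:alg}).

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Assume Conditions~\ref{cond:deg}, \ref{cond:rows} and~\ref{cond:bb}, and let $\lambda^2d>C_1(\pi,q,\delta)$. Then the accuracy of Algorithm~\ref{alg}, which runs in polynomial time, converges in probability to $E_\infty$. For every $\eta>0$, every estimator based on $G$ has accuracy a.a.s.\ at most $E_\infty+\eta$.
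\end{theorem}

\begin{remark}
The theorem of \cite{CS21} has several further hypotheses: the eigenvalues are nonnegative, the entries of $P$ exceed some $\xi>0$, $\lambda$ is small in terms of $\xi$, $\delta$ and $\pi$, and the eigenvectors with large eigenvalues distinguish the communities. None of these is needed here. Chin and Sly expected the bound on the entries to be removable. They also assume that the noise is invertible, which is automatic under Condition~\ref{cond:bb}.
\end{remark}

\begin{remark}
Algorithm~\ref{alg} is the algorithm of \cite{CS21} with its informally described estimation step made precise. To do so we use a smaller sample and delete a few more vertices before each call to the black box. Permuting the output labels of a call does not affect our result, so their alignment step can be omitted. We also use a smaller depth. Section~\ref{sec:compl}, which is not needed for Theorem~\ref{thm:main}, shows that under their hypotheses their logarithmic depth works as well, and so does arbitrary invertible noise.
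\end{remark}

\subsection{Applications}
In the setting of Theorem~\ref{thm:intro}, distinct rows force $\lambda>0$, so Condition~\ref{cond:rows} holds with some $\delta$ independent of $d$. Condition~\ref{cond:bb} holds for large $d$ by Theorem~\ref{thm:as}. Thus Theorem~\ref{thm:intro} follows from Theorem~\ref{thm:main}. In the symmetric model one may take $\delta=2/q$, and \eqref{eq:snr} holds once $\lambda^2d$ exceeds a constant multiple of $\log q$. In that case \cite{GP23} gives a sharper range.

\section{Preliminaries}

\begin{fact}\label{fact:theta}
For all $i,k$ we have $|P_{ik}/\pi_k-1|\le\theta$.
\end{fact}
\begin{proof}
We have $P_{ik}/\pi_k-1=\sum_{\ell\ge2}\lambda_\ell\xi_\ell(i)\xi_\ell(k)$ and $\sum_\ell\xi_\ell(i)^2=1/\pi_i$. Apply Cauchy--Schwarz.
\end{proof}

\begin{fact}\label{fact:dom}
If $\Gamma$ is dominant, then $\|z\Gamma\|_1\ge\frac12\|z\|_1$ for every row vector $z$.
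\end{fact}
\begin{proof}
After permuting columns, $\|z\Gamma\|_1\ge\sum_k|z_k|\big(\Gamma_{kk}-\sum_{l\ne k}\Gamma_{kl}\big)\ge\frac12\|z\|_1$.
\end{proof}

Given $\sigma_\rho=i$, the depth $m$ observation below a child of the root has law $\nu^{(m)}_i=\sum_kP_{ik}\mu^{(m)}_k$. Put
\[ c^{(m)}_{ij}=\sum_\omega\sqrt{\nu_i^{(m)}(\omega)\nu_j^{(m)}(\omega)}. \]

\begin{lemma}[Affinity Recursion]\label{lem:rec}
We have $b^{(m+1)}_{ij}=\exp\big(-d(1-c^{(m)}_{ij})\big)$, and likewise for the noisy quantities.
\end{lemma}
\begin{proof}
An observation of depth $m+1$ is a list $(\omega^1,\dots,\omega^D)$ of observations of depth $m$, and
\begin{equation}\label{eq:prod}
\mu_i^{(m+1)}(\omega^1,\dots,\omega^D)=\frac{e^{-d}d^D}{D!}\prod_{t=1}^D\nu_i^{(m)}(\omega^t).
\end{equation}
Hence $b^{(m+1)}_{ij}=\sum_{D\ge0}e^{-d}\big(dc^{(m)}_{ij}\big)^D/D!$.
\end{proof}

\section{Propagation of Accuracy}\label{sec:acc}

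\begin{proof}[Proof of Proposition~\ref{prop:good}]
Let $f$ witness that level $m$ is good. The matrix $\Gamma_{kl}=\PP(f(\tilde\omega_m)=l\mid\sigma_\rho=k)$ is dominant, and the image of $\tilde\nu_i=\tilde\nu_i^{(m)}$ under $f$ is $P_i\Gamma$. By Fact~\ref{fact:dom} and Cauchy--Schwarz, for $i\ne j$,
\[ \frac{s^2}4\le\|(P_i-P_j)\Gamma\|_1^2\le\|\tilde\nu_i-\tilde\nu_j\|_1^2\le\sum_\omega\big(\sqrt{\tilde\nu_i}-\sqrt{\tilde\nu_j}\big)^2\sum_\omega\big(\sqrt{\tilde\nu_i}+\sqrt{\tilde\nu_j}\big)^2\le8\big(1-\tilde c^{(m)}_{ij}\big). \]
Lemma~\ref{lem:rec} now gives $\tilde b^{(m+1)}_{ij}\le e^{-ds^2/32}$. At level $m+1$, guess a label $j$ maximizing $\tilde\mu_j=\tilde\mu_j^{(m+1)}$. Given $\sigma_\rho=i$, the guess is wrong with probability at most
\[ \sum_{j\ne i}\sum_\omega\tilde\mu_i(\omega)\mathbf 1\{\tilde\mu_j(\omega)\ge\tilde\mu_i(\omega)\}\le\sum_{j\ne i}\tilde b_{ij}^{(m+1)}\le qe^{-ds^2/32}\le\frac14, \]
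by \eqref{eq:snr} and $\theta^2d\ge1$.
\end{proof}

\section{The Potential and its Derivatives}\label{sec:pot}

For $x\in[0,\infty)^q$, define
\[ \Phi(x)=\sum_{k<l}\sqrt{x_kx_l}\qquad\text{and}\qquad\Psi_{ij}(x)=\sqrt{(Px)_i(Px)_j}. \]
These functions are concave. The next lemma says that passing through $P$ shrinks curvature by a factor of order $\lambda^2$.

\begin{lemma}\label{lem:concave}
\textup{(a)} For all $i,j$, the function $4\theta^2\Phi-\Psi_{ij}$ is concave on $[0,\infty)^q$.

\textup{(b)} The function $\Phi(x)+\frac18\|x\|_2^2$ is concave on the probability simplex.
\end{lemma}
\begin{proof}
By continuity it suffices to work at points with positive coordinates. Primes denote derivatives at such a point $x$ in a direction $h$, and we write $h_k=x_kt_k$. For positive linear functions $u$ and $v$,
\begin{equation}\label{eq:hess}
-(\sqrt{uv})''=\frac14\sqrt{uv}\Big(\frac{u'}u-\frac{v'}v\Big)^2.\qquad\text{In particular,}\quad-\Phi''=\frac14\sum_{k<l}\sqrt{x_kx_l}\,(t_k-t_l)^2.
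\end{equation}

(a) Take $u=(Px)_i$ and $v=(Px)_j$. Then
\[ \frac{u'}u-\frac{v'}v=\sum_{k<l}(P_{ik}P_{jl}-P_{il}P_{jk})\frac{x_kx_l}{uv}(t_k-t_l). \]
We claim that
\begin{equation}\label{eq:minor}
|P_{ik}P_{jl}-P_{il}P_{jk}|\le2\theta\,(P_{ik}P_{jl}+P_{il}P_{jk}).
\end{equation}
This is trivial if $\theta\ge1/2$. Otherwise, Fact~\ref{fact:theta} puts both products between $(1-\theta)^2\pi_k\pi_l$ and $(1+\theta)^2\pi_k\pi_l$, so their difference is at most $2\theta/(1+\theta^2)$ times their sum.

The weights $w_{kl}=(P_{ik}P_{jl}+P_{il}P_{jk})x_kx_l/(uv)$ satisfy $\sum_{k<l}w_{kl}\le1$. So \eqref{eq:minor} and Cauchy--Schwarz give
\[ \Big(\frac{u'}u-\frac{v'}v\Big)^2\le4\theta^2\sum_{k<l}w_{kl}(t_k-t_l)^2. \]
Finally, $\sqrt{uv}\,w_{kl}\le\sqrt{uv\,w_{kl}}\le\sqrt{x_kx_l}$. By \eqref{eq:hess}, $-\Psi_{ij}''\le-4\theta^2\Phi''$.

(b) On the simplex we have $\sum_kx_k=1$ and $\sum_kx_kt_k=0$. Therefore
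\[ -4\Phi''\ge\sum_{k<l}x_kx_l(t_k-t_l)^2=\sum_kx_kt_k^2\ge\|h\|_2^2.\qedhere \]
\end{proof}

\section{Contraction of the Affinity Gap}\label{sec:contr}

\begin{proof}[Proof of Proposition~\ref{prop:contr}]
Fix $m$, write $X=X^{(m)}$ and $Y=D_\pi^{-1}X$, and define $\tilde X,\tilde Y$ likewise. By Bayes' rule, $Y_i$ is the density of $\mu_i^{(m)}$ with respect to the law of $\omega_m$. Hence
\[ b^{(m)}_{kl}=\E\sqrt{Y_kY_l}\qquad\text{and}\qquad c^{(m)}_{ij}=\E\Psi_{ij}(Y), \]
and the same holds with tildes. Since $\tilde\omega_m$ is obtained from $\omega_m$ by independent noise, $\tilde Y=\E[Y\mid\tilde\omega_m]$. By Jensen's inequality, $\tilde b^{(m)}_{kl}\ge b^{(m)}_{kl}$. We measure the discrepancy by
\[ \epsilon_m=\sum_{k<l}\big(\tilde b^{(m)}_{kl}-b^{(m)}_{kl}\big)=\E\Phi(\tilde Y)-\E\Phi(Y)\in[0,q^2/2]. \]
Jensen's inequality for the function in Lemma~\ref{lem:concave}(a) says exactly that
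\[ \tilde c^{(m)}_{ij}-c^{(m)}_{ij}\le4\theta^2\epsilon_m. \]
For $m\ge m_0$ and $i\neq j$, Lemma~\ref{lem:rec}, the bound $1-e^{-x}\le x$, and Proposition~\ref{prop:good} give
\[ \tilde b^{(m+1)}_{ij}-b^{(m+1)}_{ij}=\tilde b^{(m+1)}_{ij}\Big(1-e^{-d(\tilde c^{(m)}_{ij}-c^{(m)}_{ij})}\Big)\le4\theta^2d\,e^{-ds^2/32}\,\epsilon_m. \]
Summing over $i<j$ and using \eqref{eq:snr}, we get $\epsilon_{m+1}\le\epsilon_m/2$. Finally, Jensen's inequality for the function in Lemma~\ref{lem:concave}(b) gives
\[ \E\|X-\tilde X\|_2^2=\E\|X\|_2^2-\E\|\tilde X\|_2^2\le8\big(\E\Phi(\tilde X)-\E\Phi(X)\big)=8\sum_{k<l}\sqrt{\pi_k\pi_l}\,\big(\tilde b^{(m)}_{kl}-b^{(m)}_{kl}\big)\le4\epsilon_m. \]
Since $|\max_iX(i)-\max_i\tilde X(i)|\le\|X-\tilde X\|_2$, the proposition follows.
\end{proof}

\section{The Algorithm}\label{sec:alg}

\subsection{Coupling the Graph with a Forest}\label{sec:coupling}
Put $N=\lfloor n^{1/4}\rfloor$ and fix a set $U$ of $\lceil n^{1/10}\rceil$ vertices. Order the neighbors of each vertex independently and uniformly at random, and let $u'$ be the first neighbor of $u\in U$, if it has one. Let $V_0$ consist of one or two vertices outside $U$, and let $R\ge1$ satisfy $d^R\le n^{1/10}$. Writing $B(v,r)$ for the ball of radius $r$, set
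\[ I=U\cup\{u':u\in U\}\cup\bigcup_{v\in V_0}B(v,R-1). \]
Add uniformly random vertices to $I$ to obtain a set $S$ of size exactly $N$. This padding keeps the black box from learning the size of $I$. The \emph{record} consists of three objects:
\begin{enumerate}
\item the ordered labelled forest $F$, rooted at $U\cup V_0$, formed by $I$ and the edges meeting $I$, with the names of the non-root vertices forgotten;
\item the labelled graph $G'=G-S$, with its vertices renumbered in increasing order;
\item the inclusion $\phi$ of the boundary $\partial F=F\setminus I$ into $G'$.
\end{enumerate}
If these objects are not well defined, the record is a failure symbol.

The \emph{ideal record} is generated as follows. Grow independent broadcast processes from the roots. Below $v\in V_0$, keep everything up to depth $R$. Below $u\in U$, keep the children of $u$ and the children of its first child. Let $G'$ be an independent block model on $n-N$ vertices with edge probabilities $Q$. Let $\phi$ send each boundary vertex independently to a uniformly random vertex of $G'$ with the same label.

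\begin{lemma}\label{lem:coupling}
The record and the ideal record are at total variation distance $o(1)$, uniformly in $V_0$ and $R$.
\end{lemma}
\begin{proof}
Call a labelled set \emph{balanced} if the number $n_j$ of its vertices with label $j$ is within $n^{2/3}$ of $n\pi_j$ for each $j$. The ideal forest has expected size $O(n^{1/10})$. So in the ideal record, a.a.s.\ $|F|\le N$, $G'$ is balanced, and $\phi$ is injective. It suffices to show that each such outcome has the same probability in the two models, up to a uniform factor $1+o(1)$.

Fix such an outcome, and let $p$ be the ideal probability of its labelled graph $G'$. To realize it in $G$, first choose the names of the non-root vertices of $I$, and then the padding. If there are $a$ such vertices, the names can be chosen in $(1+o(1))n^a$ ways, and the probabilities of the possible paddings sum to $1$. These choices determine all remaining names. We then need the correct graph $G'$, labels on $I$, edges of $F$, and orderings of children, and no further edges meeting $I$. By Condition~\ref{cond:deg} and balance, the last requirement contributes
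\begin{equation}\label{eq:nonedge}
\prod_{\substack{xy\notin E(G)\\ \{x,y\}\cap I\neq\emptyset}}(1-Q_{\sigma_x\sigma_y})=\exp\big(-d|I|+O(Nn^{-1/3})\big)=(1+o(1))e^{-d|I|},
\end{equation}
whatever the labels on $S$. If $x\in I$ has $D_x$ children, their ordering contributes $1/D_x!$. Consider an edge from a parent labelled $i$ to a child labelled $j$. If the child is in $I$, then its name, its label and the edge contribute $n\pi_jQ_{ij}=dP_{ij}$. If the child is in $\partial F$, the edge contributes $Q_{ij}=(1+O(n^{-1/3}))\,dP_{ij}/n_j$. Altogether, the probability is
\[ (1+o(1))\;p\prod_{r\in U\cup V_0}\pi_{\sigma_r}\prod_{x\in I}\bigg(\frac{e^{-d}d^{D_x}}{D_x!}\prod_{y\text{ child of }x}P_{\sigma_x\sigma_y}\bigg)\prod_{y\in\partial F}\frac1{n_{\sigma_y}}. \]
Apart from the factor $1+o(1)$, this is the ideal probability.
\end{proof}

\subsection{The Upper Bound}
This is the argument of \cite{MNS15}, with a second moment computation to handle the permutation in the definition of accuracy.

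\begin{lemma}\label{lem:upper}
For every fixed $R\geq 1$ and $\eta>0$, every estimator $\hat\sigma$ has $\acc(\hat\sigma)\le E_R+\eta$ a.a.s.
\end{lemma}
\begin{proof}
For a vertex $w$, let $B=B(w,R-1)$. If the edges meeting $B$ form a tree, let $X_w$ be the posterior $X^{(R)}$ computed from this tree and its true labels at depth $R$. Otherwise put $X_w=\pi$. Lemma~\ref{lem:coupling} with $|V_0|=2$ and Chebyshev's inequality show that $\frac1n\sum_w\max_iX_w(i)\to E_R$ in probability.

Let $\mathcal G_w$ be generated by $G$, $\hat\sigma$ and the labels outside $B$. Given $\mathcal G_w$, the law of the labels on $B$ is proportional to
\[ \prod_{x\in B}\pi_{\sigma_x}\prod_{xy\in E(G)}Q_{\sigma_x\sigma_y}\prod_{xy\notin E(G)}(1-Q_{\sigma_x\sigma_y}), \]
where the last two products run over pairs meeting $B$. A.a.s.\ the edges meeting $B$ form a tree with at most $N$ vertices, and the complement of $B$ is balanced. Then the first two products are proportional to the broadcast probability, and the third is constant up to a factor $1+o(1)$, as in \eqref{eq:nonedge}. Hence $\PP(\sigma_w=\cdot\mid\mathcal G_w)=X_w+o(1)$ a.a.s.

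Fix $\alpha\in S_q$ and put $Z_w=\mathbf 1\{\sigma_w=\alpha(\hat\sigma_w)\}-X_w(\alpha(\hat\sigma_w))$, so that $\E\,|\E[Z_w\mid\mathcal G_w]|=o(1)$. For $v\ne w$, the balls $B(v,R)$ and $B(w,R)$ are a.a.s.\ disjoint, and on that event $Z_v$ is determined by $\mathcal G_w$. Thus $\E Z_vZ_w=o(1)$ uniformly, and $\frac1n\sum_wZ_w\to0$ in probability. This holds for each of the $q!$ permutations, so $\acc(\hat\sigma)\le\frac1n\sum_w\max_iX_w(i)+o(1)$ a.a.s.
\end{proof}

\subsection{The Black Box}\label{sec:bb}
We quote the following from \cite[Section 2.2 of the arXiv version]{AS15}.

\begin{theorem}[Abbe and Sandon]\label{thm:as}
Suppose that $W$ has distinct rows. Let $\Lambda$ and $\Lambda'$ be the largest and smallest absolute values of the nonzero eigenvalues of $D_\pi W$. There is an explicit quantity $a(\pi,W)$ such that, if
\begin{equation}\label{eq:sphere}
(\Lambda')^2>4\Lambda,\qquad(\Lambda')^8>\Lambda^7,\qquad(\Lambda')^4>4\Lambda^3,\qquad a(\pi,W)>1-\frac{\pi_*}{2\ln(4q)},
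\end{equation}
then the polynomial time algorithm Sphere Comparison a.a.s.\ has accuracy at least $a(\pi,W)$. If $W=cW_0$ with $W_0$ fixed, then $a(\pi,W)\to1$ as $c\to\infty$.
\end{theorem}

These are the conditions for Sphere Comparison. They hold for $W=cW_0$ with $c$ large, and they imply Condition~\ref{cond:bb} because $2\ln(4q)>4$.

Assume Condition~\ref{cond:bb} from now on. Let $\tau$ be the output of the black box on $G'$, and let $\Delta_{ij}$ be the fraction of community $i$ in $G'$ that receives the label $j$. Each boundary vertex $y$ inherits the label $\tau_{\phi(y)}$.

\begin{lemma}\label{lem:noise}
In the ideal model, $\Delta$ is a.a.s.\ dominant. Given $G'$ and $\tau$, the trees of $F$ are independent broadcast processes whose boundary labels have passed through the noise $\Delta$.
\end{lemma}
\begin{proof}
The second claim holds by construction. For the first, note that $G'$ has edge probabilities $W/n$, while the guarantee of the black box concerns $W/(n-N)$. The relative entropy between the two models is $O(N^2/n^3)$ per pair of vertices, and $o(1)$ in total. By Pinsker's inequality the guarantee applies to $G'$. So a.a.s., after a permutation, at most a fraction $\varepsilon/\pi_*+o(1)<1/4$ of each community is mislabelled.
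\end{proof}

\subsection{Estimating the Noise}\label{sec:est}
Belief propagation depends on the noise only through $A=P\Delta$. Put $K=\lceil\sqrt{\log n}\,\rceil$. Take the first $K$ vertices $u\in U$ for which both $u$ and $u'$ have degree greater than $K$. We call these $2K$ vertices $u,u'$ the \emph{hubs}; they do not depend on $V_0$. The estimate $\hat A$ is computed as follows.
\begin{enumerate}
\item The \emph{profile} of a hub is the empirical distribution of $\tau$ on its neighbors outside $S$. Link two hubs if their profiles are within $2K^{-1/3}$ in $\ell^1$, and call the connected components \emph{groups}.
\item Number the groups $1,\dots,q$ so as to minimize $\max_{i,j}|\hat p_{ij}-\pi_iP_{ij}|$, where $\hat p_{ij}$ is the fraction of hub pairs $(u,u')$ with $u$ in group $i$ and $u'$ in group $j$. Break ties by a fixed rule that depends only on the partition of the hubs.
\item Let the row $\hat A_i$ be the profile of the first hub in group $i$.
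\end{enumerate}
Let $\beta(i)$ be the number that step (2) would give to community $i$ if it were applied to the true partition of the hubs. If this is undefined, let $\beta$ be the identity. The permutation $\beta$ does not depend on $V_0$ or on $\tau$.

\begin{lemma}\label{lem:est}
In the ideal model, a.a.s.\ for all $i,j$,
\[ \pi_{\beta(i)}=\pi_i,\qquad P_{\beta(i)\beta(j)}=P_{ij},\qquad\|\hat A_{\beta(i)}-A_i\|_1\le K^{-1/3}. \]
\end{lemma}
\begin{proof}
The vertices of $U$ qualify independently, each with probability at least $\PP(\Pois(d)=K+1)^2=n^{-o(1)}$. So the hubs exist a.a.s. They are chosen from the shape of $F$, which carries no information on the labels. Hence the $K$ pairs $(\sigma_u,\sigma_{u'})$ are independent with law $(\pi_iP_{ij})$. By the law of large numbers, a.a.s.\ every community contains a hub and the true numbering achieves $o(1)$ in step (2). A numbering that does not preserve the array $(\pi_iP_{ij})$ stays bounded away from $0$. This proves the first two claims.

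Given $\Delta$, the shape and the labels of the hubs, the profile of a hub $h$ is the empirical distribution of at least $K$ independent samples from $A_{\sigma_h}$. By Hoeffding's inequality, all profiles are within $K^{-1/3}$ of their means, except with probability $4qK\exp(-2K^{1/3}/q^2)=o(1)$. When $\Delta$ is dominant, the rows of $A$ are at distance at least $s/2>4K^{-1/3}$, by Fact~\ref{fact:dom}. The groups then form the true partition, and the last claim follows.
\end{proof}

\subsection{The Optimal Algorithm}

\begin{algo}\label{alg}
Set $R=\lceil\sqrt{\log\log n}\,\rceil$, order the neighbors, and find the hubs. For each $v\notin U$:
\begin{enumerate}
\item Form $S$ as in Section~\ref{sec:coupling} with $V_0=\{v\}$, and run the black box on $G-S$ to get $\tau$.
\item Compute $\hat A$ as in Section~\ref{sec:est}.
\item Run belief propagation on the depth $R$ tree at $v$. That is, define probability vectors by
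\[ \hat X_x(i)\propto\pi_i\prod_{y}\hat A_{i,\tau_y}\quad\text{at depth }R-1,\qquad\hat X_x(i)\propto\pi_i\prod_y\big(PD_\pi^{-1}\hat X_y\big)_i\quad\text{at smaller depths}, \]
where $y$ runs over the children of $x$. If all entries vanish, set $\hat X_x=\pi$.
\item Set $\hat\sigma_v=\arg\max_i\hat X_v(i)$.
\end{enumerate}
If $v\in U$, or if some step cannot be carried out, choose $\hat\sigma_v$ arbitrarily.
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time is clearly polynomial, and the upper bound is Lemma~\ref{lem:upper} with a large fixed depth. It remains to prove that
\begin{equation}\label{eq:goal}
\PP\big(\hat\sigma_v=\beta(\sigma_v)\big)\ge E_\infty-o(1)\qquad\text{uniformly in }v\notin U.
\end{equation}
Indeed, $\beta$ is the same for all $v$, so \eqref{eq:goal} gives $\E\acc(\hat\sigma)\ge E_\infty-o(1)$. Together with the upper bound, this forces convergence in probability.

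By Lemma~\ref{lem:coupling} we may work in the ideal model. Condition on $G'$, on $\tau$, and on the trees rooted in $U$ together with their noisy labels. We may assume that the conclusions of Lemmas~\ref{lem:noise} and~\ref{lem:est} hold. As $\beta$ preserves $\pi$ and $P$, we may rename the labels so that $\beta$ is the identity. The tree at $v$ is then a broadcast process with dominant noise $\Delta$, and each row of $\hat A$ is within $K^{-1/3}$ of the same row of $A$.

Let $p$ be the joint law of the root label and $\tilde\omega_R$, and let $\hat p$ be this law with $\hat A$ in place of $A$ on the last level. The posterior under $p$ is $\tilde X^{(R)}$. By \eqref{eq:prod}, the posterior under $\hat p$ is $\hat X_v$ wherever it is defined. There are $d^R$ leaves on average, so coupling them one at a time gives $\|p-\hat p\|_1\le d^RK^{-1/3}$. For each observation $\omega$, the triangle inequality gives $p(\omega)\|\tilde X^{(R)}-\hat X_v\|_1\le2\|p(\cdot,\omega)-\hat p(\cdot,\omega)\|_1$. Summing over $\omega$,
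\begin{equation}\label{eq:plug}
\E\|\tilde X^{(R)}-\hat X_v\|_1\le2d^RK^{-1/3}=o(1).
\end{equation}
Since $\tilde X^{(R)}(\hat\sigma_v)\ge\max_i\tilde X^{(R)}(i)-\|\tilde X^{(R)}-\hat X_v\|_1$, the guess is correct with probability at least $\tilde E_R-o(1)$. By Proposition~\ref{prop:contr}, this is $E_\infty-o(1)$, uniformly in $\Delta$.
\end{proof}

\section{Two Complements}\label{sec:compl}

Theorem~\ref{thm:main} is now proved. We show how the additional hypotheses of \cite{CS21} give two further features of their formulation.

\subsection{Invertible Noise}
Suppose that the absolute row sums of $\Delta^{-1}$ are at most $L$. Put $C=1+32q/(\pi_*\delta^2)$. As in \cite{CS21}, suppose that for all $i\ne j$ there is an $\ell$ with $\lambda_\ell^2d>C$ and $|\xi_\ell(i)-\xi_\ell(j)|>\delta$. We claim that some level $m_0=m_0(L,\pi,q,\delta)$ is good, so that Proposition~\ref{prop:contr} applies.

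This is the Kesten--Stigum computation used in \cite{MNS16,CS21}. For each $\ell$ with $\lambda_\ell^2d>C$, let $Z_m$ be $(\lambda_\ell d)^{-m}$ times the sum of $(\Delta^{-1}\xi_\ell)(\tau_u)$ over the vertices $u$ at depth $m$. Then $\E[Z_m\mid\sigma_\rho=i]=\xi_\ell(i)$. Let $V_m=\max_i\Var(Z_m\mid\sigma_\rho=i)$. Since $Z_{m+1}$ is a compound Poisson sum and $\xi_\ell(i)^2\le1/\pi_*$, we have $V_{m+1}\le(V_m+1/\pi_*)/C$ and $V_0\le L^2/\pi_*$. Hence $V_{m_0}\le\delta^2/(16q)$ for large $m_0$. By Chebyshev's inequality, with conditional probability at least $3/4$ all these statistics are within $\delta/2$ of their means. They then determine $\sigma_\rho$, which proves the claim.

In this setting the rows of $P\Delta$ are at distance at least $s/L$. Section~\ref{sec:alg} used dominance only to separate these rows and to apply Proposition~\ref{prop:contr}. So Theorem~\ref{thm:main} also holds for any black box whose noise matrix a.a.s.\ satisfies the bound above for a fixed $L$.

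\subsection{Logarithmic Depth}
Suppose that $\min_{i,j}P_{ij}>\xi>0$ and that \eqref{eq:sphere} holds. We claim that, for $\lambda^2d>C_1(\pi,q,\delta,\xi)$, Algorithm~\ref{alg} may use any depth $R\to\infty$ with $d^R\le n^{1/10}$. This includes the depth $\lfloor\log n/(10\log(2\max W_{ij}))\rfloor$ of \cite{CS21}. Only \eqref{eq:plug} needs a new proof.

Let $\hat X^{(m)}$ be the output of step (3) on a tree of depth $m$. Write $\E_i$ for expectation given $\sigma_\rho=i$, and put $\eta_m=\max_i\E_i\|\hat X^{(m)}-\tilde X^{(m)}\|_1$. By \eqref{eq:plug} at depth $1$, $\eta_1=o(1)$. Below, $C'$ denotes a sufficiently large constant depending only on $\pi,q,\xi$.

Let $m\geq1$. For a child $y$ of the root, put $e_y=\|\hat X_y^{(m)}-\tilde X_y^{(m)}\|_1\le 2$ and $f_y=PD_\pi^{-1}\tilde X^{(m)}_y$. The entries of $f_y$, and of its counterpart for $\hat X$, lie in $[\xi,1/\pi_*]$. So the entries of $\hat X^{(m+1)}$ and $\tilde X^{(m+1)}$ agree up to a factor $M=\prod_y(1+e_y/(\xi\pi_*))^2$. Since $\tilde X(j)\le\sqrt{\tilde X(j)/\tilde X(i)}$, for each $i$ we have
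\[ \|\hat X^{(m+1)}-\tilde X^{(m+1)}\|_1\le2(M-1)\sum_{j\ne i}\tilde X^{(m+1)}(j)\le2(M-1)\sum_{j\ne i}\sqrt{\frac{\pi_j}{\pi_i}}\prod_y\sqrt{\frac{f_y(j)}{f_y(i)}}. \]
Under $\E_i$, each factor $\sqrt{f_y(j)/f_y(i)}$ is bounded and has mean $\tilde c^{(m)}_{ij}$, while $\E_ie_y\le\eta_m$. Take expectations using the Poisson generating function, as in Lemma~\ref{lem:rec}, and apply Proposition~\ref{prop:good}. This gives
\[ \eta_{m+1}\le C'e^{-ds^2/32}\big(e^{C'd\eta_m}-1\big)\le2(C')^2d\,e^{-ds^2/32}\,\eta_m\qquad\text{if }C'd\eta_m\le1. \]
Here $\Lambda=d$ and $\Lambda'\le\lambda d$, so the second inequality in \eqref{eq:sphere} gives $d<(\lambda^2d)^{4/3}$. The coefficient of $\eta_m$ is therefore at most $1$ once $\lambda^2d$ is large. By induction, $\eta_R\le\eta_1=o(1)$.

\begin{thebibliography}{HHMRS26}

\bibitem[ACGP21]{ACGP21} E.~Abbe, E.~Cornacchia, Y.~Gu and Y.~Polyanskiy. Stochastic block model entropy and broadcasting on trees with survey. \emph{COLT}, 2021. arXiv:2101.12601.

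\bibitem[AS15]{AS15} E.~Abbe and C.~Sandon. Community detection in general stochastic block models: fundamental limits and efficient recovery algorithms. \emph{FOCS}, 2015. arXiv:1503.00609.

\bibitem[AS18]{AS18} E.~Abbe and C.~Sandon. Proof of the achievability conjectures for the general stochastic block model. \emph{Comm. Pure Appl. Math.} 71 (2018), 1334--1406.

\bibitem[BLM15]{BLM15} C.~Bordenave, M.~Lelarge and L.~Massouli\'e. Non-backtracking spectrum of random graphs: community detection and non-regular Ramanujan graphs. \emph{FOCS}, 2015.

\bibitem[CS20]{CS20} B.~Chin and A.~Sly. Optimal recovery of block models with $q$ communities. arXiv:2010.10672.

\bibitem[CS21]{CS21} B.~Chin and A.~Sly. Optimal reconstruction of general sparse stochastic block models. arXiv:2111.00697.

\bibitem[DKMZ11]{DKMZ11} A.~Decelle, F.~Krzakala, C.~Moore and L.~Zdeborov\'a. Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. \emph{Phys. Rev. E} 84 (2011), 066106.

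\bibitem[GP23]{GP23} Y.~Gu and Y.~Polyanskiy. Uniqueness of BP fixed point for the Potts model and applications to community detection. \emph{COLT}, 2023. arXiv:2303.14688.

\bibitem[HHMRS26]{HHMRS26} S.~B.~Hopkins, Y.~Hua, S.~Mohanty, A.~Rajaraman and D.~Steurer. Optimal robust community detection. arXiv:2611.25157.

\bibitem[HLL83]{HLL83} P.~W.~Holland, K.~B.~Laskey and S.~Leinhardt. Stochastic blockmodels: first steps. \emph{Social Networks} 5 (1983), 109--137.

\bibitem[KS66]{KS66} H.~Kesten and B.~P.~Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37 (1966), 1463--1481.

\bibitem[M14]{M14} L.~Massouli\'e. Community detection thresholds and the weak Ramanujan property. \emph{STOC}, 2014.

\bibitem[MNS15]{MNS15} E.~Mossel, J.~Neeman and A.~Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields} 162 (2015), 431--461.

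\bibitem[MNS16]{MNS16} E.~Mossel, J.~Neeman and A.~Sly. Belief propagation, robust reconstruction and optimal recovery of block models. \emph{Ann. Appl. Probab.} 26 (2016), 2211--2256.

\bibitem[MNS18]{MNS18} E.~Mossel, J.~Neeman and A.~Sly. A proof of the block model threshold conjecture. \emph{Combinatorica} 38 (2018), 665--708.

\bibitem[YP22]{YP22} Q.~Yu and Y.~Polyanskiy. Ising model on locally tree-like graphs: uniqueness of solutions to cavity equations. arXiv:2211.15242.

\end{thebibliography}

\end{document}
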